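\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathcal E}}
\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\Large\bf Local energy distribution and rigged configurations:\\[1mm]
a direct proof}
\vspace{5mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
{\small {\sc Abstract:}
We give a short proof of the theorem of Kuniba and Sakamoto that computes the Kerov-Kirillov-Reshetikhin (KKR) map for $U_q(\widehat{\mathfrak{sl}}_2)$ from the local energy distribution. It covers all paths, highest or not, with arbitrary spins, and both versions of their procedure. The proof is an induction along the path, driven by the inequality $\min(h+w,c+a)\ge\min(h,c)+\min(w,a)$. Its only inputs are the definition of the KKR map and the formula for the combinatorial $R$.}
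\end{quotation}

\section{Introduction}\label{sec:intro}

The KKR map $\phi$ \cite{KKR,KR} turns a path into a rigged configuration by reading it letter by letter and lengthening singular strings. It is the direct scattering map of the box-ball system \cite{KOSTY}. Kuniba and Sakamoto \cite[Theorem 2.2]{KS} found that $\phi$ can be read off from a table of crystal energies, the local energy distribution. This is the main theorem of \cite{KS} and the subject of the present paper. Their application to periodic systems is not discussed here.

The theorem was proved by Sakamoto \cite{Sa1}; see \cite{Sa3} for a review and \cite{Sa2} for the extension to higher rank. That proof is built on the identity
\begin{equation}\label{eq:EQ}
\E_l=\sum_k\min(l,\mu_k)
\end{equation}
between the total energy and the shape of the configuration. It draws on the time evolution of the box-ball system, whose linearization rests on the invariance of $\phi$ under the combinatorial $R$ \cite[Lemma 8.5]{KSS}. A separate proposition shows that the groups formed in the table do not cross.

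Here we use no time evolution, no Yang-Baxter equation and no $R$-invariance, and we make no reduction to highest paths. Instead we sharpen the usual bound on riggings. The rigging of a string of length $l$ is at most the vacancy number {\em minus the number of letters $1$ in the carrier of capacity $l$}, and this bound is attained at the places where $\phi$ needs a singular string. The statement propagates from one tensor factor to the next and determines every move of $\phi$. The identity (\ref{eq:EQ}) and the grouping of the table are consequences.

For bookkeeping we use the carrier with numbered seats, which is due to Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS}. For paths in $B_1^{\ot L}$ they related it to $\phi$ through interlacing Young diagrams, and in that case our $\rho_l+l$ is their effective position $\xi_l$. The nesting of the carriers of different capacities, which lies behind the seats, was already observed in the proof of \cite[Lemma 2.1]{KS}. What we add is the seat rule for arbitrary spins and the induction formed by Lemma \ref{le:mono} and Proposition \ref{pr:main}. No result of these papers is assumed.

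Section \ref{sec:led} states the theorem, section \ref{sec:proof} proves it, and section \ref{sec:sum} sums up. The definitions of the combinatorial $R$ and of $\phi$ are in Appendices \ref{sec:cry} and \ref{sec:kkr}.

\section{Local energy distribution and the KKR map}\label{sec:led}

Fix any path $b=b_1\ot\cdots\ot b_L\in B_{\lambda_1}\ot\cdots\ot B_{\lambda_L}$. For $l\ge1$, the carriers $u_l^{(j)}\in B_l$ and the local energies $\E_{l,j}$ are given by
\[
u_l^{(0)}=(l,0),\qquad
u_l^{(j-1)}\ot b_j\simeq b'_j\ot u_l^{(j)},\qquad
\E_{l,j}=H(u_l^{(j-1)}\ot b_j).
\]
Put $\E_{0,j}=0$, $\E_l=\sum_{j=1}^L\E_{l,j}$ and $N=\E_1$. The procedure of \cite{KS} consists of four steps.

\begin{enumerate}
\item[(i)] Form the table with entry $\E_{l,j}-\E_{l-1,j}$ in row $l$ and column $j$, with row $1$ on top. This is the {\em local energy distribution}.
\item[(ii)] Select the rightmost $1$ of the top row. As long as possible, select a $1$ in the next row lying weakly to the right of the previous selection. Record the position of the last selection, and replace the selected entries by $0$.
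\item[(iii)] Perform (ii) $N$ times in all, recording the positions $(\mu_1,j_1),\dots,(\mu_N,j_N)$.
\item[(iv)] For $1\le k\le N$, put
\begin{equation}\label{eq:rig}
r_k=\sum_{i=1}^{j_k-1}\min(\mu_k,\lambda_i)+\E_{\mu_k,j_k}-2\sum_{i=1}^{j_k}\E_{\mu_k,i}.
\end{equation}
\end{enumerate}
A second version uses the following step in place of (ii).
\begin{enumerate}
\item[(ii)$'$] Select any $1$ in the lowest nonzero row and record its position. Move up one row at a time to the top, always selecting the nearest $1$ weakly to the left of the previous selection. Replace the selected entries by $0$.
\end{enumerate}

\begin{theorem}[\cite{KS} Theorem 2.2]\label{th:main}
Both versions are well defined: the table consists of $0$'s and finitely many $1$'s, step {\rm(ii)} never meets two candidates, step {\rm(ii)$'$} always reaches the top row, and exactly $N$ rounds erase all the $1$'s. Both versions yield the same pairs $(\mu_k,j_k)$ up to order, and $(\lambda,(\mu,r))$ is the unrestricted rigged configuration $\phi(b)$.
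\end{theorem}

\section{Carrier with seats and proof of the theorem}\label{sec:proof}

\subsection{Seats}

Take seats numbered $1,2,3,\dots$, all vacant at time $0$. Let $b_j=(a,c)$, so that $b_j$ has $a$ letters $1$ and $c$ letters $2$. {\em Step $j$} leads from time $j-1$ to time $j$ by the following rule.
\begin{quote}
Fill the first $c$ vacant seats and, simultaneously, clear the first $a$ occupied seats (all of them if there are fewer than $a$).
\end{quote}
Here ``vacant'' and ``occupied'' both refer to time $j-1$. Let $h_l(j)$ be the number of vacant seats among $1,\dots,l$ at time $j$.

\begin{lemma}\label{le:seat}
We have $u_l^{(j)}=(h_l(j),l-h_l(j))$, and $\E_{l,j}$ is the number of seats among $1,\dots,l$ filled at step $j$. Thus the $(l,j)$ entry of the table is $1$ if seat $l$ is filled at step $j$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Put $h=h_l(j-1)$ and $w=l-h$. Among the first $l$ seats, step $j$ fills $\min(h,c)$ and clears $\min(w,a)$. Hence
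\begin{equation}\label{eq:h}
h_l(j)=h-\min(h,c)+\min(w,a).
\end{equation}
This is (\ref{eq:R}) with $x=(h,w)$ and $y=(a,c)$, so the lemma follows by induction on $j$.
\end{proof}

Define
\[
p_l(j)=\sum_{i=1}^{j}\bigl(\min(l,\lambda_i)-2\E_{l,i}\bigr),\qquad
\rho_l(j)=p_l(j)-h_l(j).
\]
We call $l$ a {\em descent} at time $j$ if, at that time, seat $l$ is occupied and seat $l+1$ is vacant.

\begin{lemma}\label{le:mono}
We have $\rho_l(j)\ge\rho_l(j-1)$. If $l$ is a descent at time $j$, then equality holds, and either seat $l$ is filled at step $j$ or $l$ is a descent at time $j-1$.
\end{lemma}

\begin{proof}
With $h$ and $w$ as above, (\ref{eq:h}) and $\E_{l,j}=\min(h,c)$ give
\[
\rho_l(j)-\rho_l(j-1)=\min(h+w,c+a)-\min(h,c)-\min(w,a)\ge0.
\]
The inequality is strict only in the following two cases, and in neither is $l$ a descent at time $j$.
\begin{itemize}
\item $h<c$ and $w>a$. Seat $l+1$ is filled if it was vacant, and is not cleared if it was occupied. So it ends up occupied.
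\item $h>c$ and $w<a$. Seat $l$ is not filled if it was vacant, and is cleared if it was occupied. So it ends up vacant.
\end{itemize}
Finally, suppose that $l$ is a descent at time $j$ and that seat $l$ is not filled at step $j$. Then seat $l$ was occupied and was not cleared. Hence no later seat was cleared, and seat $l+1$ was already vacant at time $j-1$.
\end{proof}

\subsection{Singular strings}

We now run the algorithm for $\phi$ (Definition \ref{def:kkr}) alongside the seats. The $l$th box of a string is said to have {\em level} $l$. At any moment, the {\em newest} box of level $l$ is the one added most recently.

\begin{proposition}\label{pr:main}
Ties in the algorithm can be broken so that the following hold for every $j$.
\begin{enumerate}
\item[(a)] Let $n_1<\dots<n_c$ be the seats filled at step $j$. The $i$th letter $2$ of $b_j$ adds a box of level $n_i$ and gives its string the rigging $\rho_{n_i}(j-1)$. If $n_i>1$, this box is attached to the newest box of level $n_i-1$.
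\item[(b)] After $b_j$ has been read, every string of length $l$ has rigging at most $\rho_l(j)$.
\item[(c)] After $b_j$ has been read, if $l$ is a descent at time $j$, then the newest box of level $l$ exists and is the last box of a string with rigging $\rho_l(j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=0$ there are no letters, strings or descents. Assume the assertions up to $j-1$, and write $p_l,h_l,\rho_l$ for the values at time $j-1$. By (a) and Lemma \ref{le:seat}, exactly $\E_{l,1}+\dots+\E_{l,j-1}$ boxes of level at most $l$ have been added so far. Thus $p_l$ is the vacancy number (\ref{eq:vac}) just before $b_j$ is read.

(a) Suppose that the first $i-1$ letters of $b_j$ have acted as claimed, and put $n=n_i$. Seat $n$ is the $i$th vacant seat, so $h_n=i\le n$. The $i-1$ new boxes have levels at most $n-1$. Therefore the current vacancy number for any length $l\ge n-1$ is
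\begin{equation}\label{eq:cur}
p_l+(i-1)-2(i-1)=p_l-i+1.
\end{equation}
A string of length $l\ge n$ has not been touched by these letters. By (b) its rigging is at most $p_l-h_l\le p_l-i$, so it is not singular. In particular, if $n=1$, the $i$th letter creates a new string.

If $n>1$, we claim that the newest box of level $n-1$ is the last box of a string with rigging $\rho_{n-1}$. If seat $n-1$ is vacant at time $j-1$, then $n-1=n_{i-1}$, and the previous letter has just produced this string. Otherwise $n-1$ is a descent at time $j-1$, and (c) provides the string. In this case the first $i-1$ letters added only boxes of level less than $n-1$, so they neither changed the string nor added a newer box of level $n-1$. This proves the claim. Now $\rho_{n-1}=p_{n-1}-(i-1)$, so the string is singular by (\ref{eq:cur}). Its length is at least $i-1$, and no longer string is singular. Hence we may choose it.

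In both cases the new box has level $n$, and the new rigging is $p_n+i-2i=\rho_n$.

(b) The letters $1$ change no string. So by (a), and by (b) for $j-1$, every string of length $l$ now has rigging at most $\rho_l(j-1)$. This is at most $\rho_l(j)$ by Lemma \ref{le:mono}.

(c) Seat $l+1$ is not filled at step $j$, so no string of length $l$ is lengthened while $b_j$ is read. If seat $l$ is filled at step $j$, apply (a). If not, then no box of level $l$ is added, and Lemma \ref{le:mono} lets us apply (c) for $j-1$. Either way, the newest box of level $l$ is the last box of a string with rigging $\rho_l(j-1)$. This equals $\rho_l(j)$ by Lemma \ref{le:mono}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Run $\phi$ as in Proposition \ref{pr:main}, and place the box of level $l$ added by $b_j$ at position $(l,j)$ of the table. By Lemma \ref{le:seat} and (a), this identifies the boxes of $\phi(b)$ with the $1$'s of the table. In particular there are $N$ strings, one for each $1$ of the top row. Each $b_j$ adds its boxes in increasing order of level, so (a) also says:
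\begin{itemize}
\item[$(*)$] For each $1$ in row $l+1$, its predecessor in its string is the nearest $1$ of row $l$ weakly to its left.
\end{itemize}
Property $(*)$ survives the erasure of whole strings. We check that each round erases one whole string and records the position of its last box.

In (ii)$'$, a $1$ in the lowest nonzero row is the last box of its string. By $(*)$ the procedure follows this string up to the top row.

In (ii), suppose that the current selection $x$ is the rightmost $1$ of row $l$, as it is for $l=1$. By $(*)$, the $1$'s of row $l+1$ weakly to the right of $x$ are exactly those with predecessor $x$. If $x$ is the last box of its string, there is none, and the round stops. Otherwise there is exactly one, namely the next box of the string, and it is therefore the rightmost $1$ of row $l+1$. Thus the procedure follows one string down to its end.

Consequently both versions are well defined, and in both the $(\mu_k,j_k)$ are the positions of the last boxes of the $N$ strings. Let a string end at $(l,j)$. It has length $l$, and by (a) it has rigging $\rho_l(j-1)$. Step $j$ fills seat $l$, hence also every vacant seat before it, so $h_l(j-1)=\E_{l,j}$. The rigging is therefore
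\[
p_l(j-1)-\E_{l,j}=\sum_{i=1}^{j-1}\min(l,\lambda_i)+\E_{l,j}-2\sum_{i=1}^{j}\E_{l,i},
\]
which is (\ref{eq:rig}). \qed

\begin{example}
For the path of \cite[Example 2.3]{KS}, the seats evolve as follows.
\[
\begin{array}{c|c|l|l|ccc}
j&b_j&\text{filled at step }j&\text{occupied at time }j&\rho_1(j)&\rho_2(j)&\rho_6(j)\\\hline
1&1111& & &0&0&-2\\
2&11& & &1&2&0\\
3&22&1,2&1,2&1&2&0\\
4&12&3&2,3&\mathbf{1}&3&0\\
5&2&1&1,2,3&1&3&0\\
6&122&4,5&2,3,4,5&1&4&\mathbf{0}\\
7&122&1,6&1,3,4,5,6&1&\mathbf{4}&0\\
8&1112&2&2,5,6&1&4&0
\end{array}
\]
The third column lists the $1$'s of the local energy distribution. By $(*)$ the strings end at $(l,j)=(1,5),(6,7),(2,8)$. Their riggings $\rho_l(j-1)$ are the bold entries $1,0,4$, in agreement with the computation of $\phi(b)$ in \cite[Appendix B]{KS}.
\end{example}

\section{Summary}\label{sec:sum}

The nondecreasing quantity $\rho_l(j)$ bounds the riggings of the strings of length $l$, and at a descent the newest such string attains the bound. This forces the KKR algorithm to add its boxes at the seats being filled, and Theorem \ref{th:main} follows.

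Two known facts come out along the way. Counting the boxes of level at most $l$ gives (\ref{eq:EQ}). The chain $-l=\rho_l(0)\le\rho_l(j-1)\le\rho_l(L)\le p_l(L)$ gives the bounds $-\mu_k\le r_k\le p_{\mu_k}$ for unrestricted rigged configurations.

\appendix

\section{Combinatorial $R$ and energy}\label{sec:cry}

The crystal $B_l$ has the underlying set $\{(x_1,x_2)\in\mathbb{Z}_{\ge0}^2\mid x_1+x_2=l\}$. We also write $(x_1,x_2)$ as a word with $x_1$ letters $1$ and $x_2$ letters $2$. For $x\in B_l$ and $y\in B_k$, the combinatorial $R$, written $x\ot y\simeq\tilde y\ot\tilde x$, and the energy $H$ are given by
\begin{equation}\label{eq:R}
\tilde x_1=x_1-\min(x_1,y_2)+\min(x_2,y_1),\qquad H(x\ot y)=\min(x_1,y_2),
\end{equation}
together with $\tilde x_2=l-\tilde x_1$ and $\tilde y=x+y-\tilde x$. This is the standard formula \cite{HHIKTT}, normalized as in \cite[Appendix A]{KS}. For this paper it may be taken as the definition.

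\section{The KKR map}\label{sec:kkr}

Consider a sequence $\lambda=(\lambda_i)$, called the quantum space, and a finite multiset of pairs $(\mu_k,r_k)\in\mathbb{Z}_{>0}\times\mathbb{Z}$. We call $(\mu_k,r_k)$ a {\em string} of $\mu_k$ boxes with {\em rigging} $r_k$. (Strings are called rows in \cite{KS}; we keep that word for the table.) The {\em vacancy numbers} are
\begin{equation}\label{eq:vac}
p_l=\sum_i\min(l,\lambda_i)-2\sum_k\min(l,\mu_k),
\end{equation}
and a string is {\em singular} if $r_k=p_{\mu_k}$. The following is the algorithm of \cite{KKR,KR}, applied to arbitrary paths as in \cite{DS} and \cite[Appendix B]{KS}.

\begin{definition}\label{def:kkr}
Start with no strings. Read $b_1,\dots,b_L$ in order, and within each $b_j$ read the letters $2$ before the letters $1$. The $i$th letter of $b_j$ changes the quantum space from $(\lambda_1,\dots,\lambda_{j-1},i-1)$ to $(\lambda_1,\dots,\lambda_{j-1},i)$. A letter $1$ does nothing else.

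For a letter $2$, consider the strings of length at least $i-1$ that are singular just before the letter is read. Add a box to a longest one, or create a string of length $1$ if there is none. Give this string the rigging that makes it singular for the updated data, and keep all other riggings.

The final result is the {\em unrestricted rigged configuration} $\phi(b)$.
\end{definition}

Singular strings of equal length have equal riggings, so $\phi(b)$ does not depend on how ties are broken.

\end{document}
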